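\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, amsfonts, url}
\usepackage[hidelinks]{hyperref}
\usepackage[margin = 1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ck}{C_k^{\bowtie}}

\begin{document}

\title{Sidorenko's inequality for long M\"obius ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The M\"obius ladders $\Ck$, with $k\geq 5$ odd, are cubic bipartite graphs on $2k$ vertices, the first of which is $K_{5,5}\setminus C_{10}$. None of them is known to satisfy Sidorenko's inequality, and Lee and Sch\"ulke proved that none of them is weakly norming.

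We prove that $\Ck$ satisfies Sidorenko's inequality in every graphon of edge density $p$ as soon as $k\geq C\log\log(8/p)$, with equality only for the constant graphon. With no restriction on $p$, we prove the inequality up to an additive error in the exponent that is exponentially small in $k$. The method is an entropy contraction inequality, valid in every graph, for random walks that move between opposite edges of $4$-cycles. We also show that $K_{5,5}\setminus C_{10}$ satisfies Sidorenko's inequality whenever $p\geq 2/3$.
\end{abstract}

\section{Introduction}
Many problems in extremal graph theory ask whether a quasirandom graph contains the fewest copies of a fixed graph $H$ among all graphs of the same density. Such questions are most easily phrased for \emph{graphons}, that is, symmetric measurable functions $W:[0,1]^2\to[0,1]$. Write
\begin{align*}
 t_H(W)=\int\prod_{uv\in E(H)}W(x_u,x_v)\prod_{v\in V(H)}dx_v,
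\end{align*}
and call $p=t_{K_2}(W)$ the \emph{density} of $W$. A graph $H$ is \emph{Sidorenko} if
\begin{align}\label{eq:Sido}
 t_H(W)\geq p^{e(H)}
\end{align}
for every graphon $W$. Sidorenko~\cite{Sid93} conjectured that all bipartite graphs have this property. It has been verified for large classes of graphs by means of graph norms~\cite{CL17,H10}, dependent random choice~\cite{CFS10} and entropy~\cite{CKLL18,KLL16,LSz,Sz15}. The conjecture was recently disproved by OpenAI~\cite{OAI} with a graph on $35$ vertices. This leaves the problem of deciding which bipartite graphs satisfy~\eqref{eq:Sido}, and in particular it leaves open the best-known test case, $K_{5,5}\setminus C_{10}$ (see, e.g.,~\cite[Problem~2.20]{Rei}).

That graph is the first member of a natural family. For $k\geq3$, let $\Ck$ have vertices $a_i,b_i$ for $i\in\mathbb{Z}_k$ and edges
\begin{align*}
 a_ib_i,\qquad a_ib_{i+1},\qquad a_{i+1}b_i\qquad (i\in\mathbb{Z}_k).
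\end{align*}
The edges $a_ib_i$ are its \emph{rungs}. If $k$ is even, then $\Ck$ is the prism $C_k\square K_2$, which is Sidorenko by a theorem of Kim, Lee and Lee~\cite{KLL16}. If $k$ is odd, then $\Ck$ is a \emph{M\"obius ladder}, with $C_3^{\bowtie}\cong K_{3,3}$ and $C_5^{\bowtie}\cong K_{5,5}\setminus C_{10}$. The following question is stated by Lee and Sch\"ulke~\cite{LS21}.

\begin{question}\label{q:main}
Is $\Ck$ Sidorenko for odd $k\geq5$?
\end{question}

The work on Question~\ref{q:main} has mostly shown that standard methods do not apply. Lee and Sch\"ulke~\cite{LS21} proved that $\Ck$ is not weakly norming for any $k>4$. Blekherman, Raymond, Singh and Thomas~\cite{BRST} proved that~\eqref{eq:Sido} has no sum-of-squares proof for $C_5^{\bowtie}$. In the positive direction, Conlon and Lee~\cite{CL21} proved that the `square' of $C_5^{\bowtie}$ is Sidorenko, and the local theorems of Lov\'asz~\cite{L11} and Fox and Wei~\cite{FW17} give~\eqref{eq:Sido} for graphons that are sufficiently close to a constant.

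Our main result is that, at any given density, Sidorenko's inequality holds for all but a very small number of M\"obius ladders. All logarithms are natural.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If $W$ is a graphon of density $p>0$ and $k\geq C\log\log(8/p)$ is odd, then
\begin{align*}
 t_{\Ck}(W)\geq p^{3k},
\end{align*}
with equality only if $W=p$ almost everywhere.
\end{theorem}

Thus, a counterexample for $\Ck$ would need to have density doubly exponentially small in $k$, and each $n$-vertex graph satisfies~\eqref{eq:Sido} for all but $O(\log\log n)$ of the ladders. Theorem~\ref{thm:main} also has a consequence for Ramsey multiplicity. A graph $H$ is \emph{$r$-common} if $\sum_{i=1}^r t_H(W_i)\geq r^{1-e(H)}$ for all graphons $W_1,\dots,W_r$ that sum to $1$. A graph is Sidorenko exactly when it is $r$-common for every $r$~\cite{KNNVW}.

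\begin{corollary}\label{cor:common}
If $k\geq C\log\log(16r)$ is odd, then $\Ck$ is $r$-common.
\end{corollary}

For graphons of arbitrarily small density, one may ask for the least exponent with which~\eqref{eq:Sido} holds. The approximate version of Sidorenko's conjecture due to Conlon, Fox and Sudakov~\cite{CFS10} gives $t_{\Ck}(W)\geq p^{3k+(k-3)}$. We replace the error $k-3$ by one that decays exponentially.

\begin{theorem}\label{thm:exponent}
For every odd $k\geq5$ and every graphon $W$ of density $p$,
\begin{align*}
 t_{\Ck}(W)\geq p^{3k+\varepsilon_k},\qquad\text{where}\quad \varepsilon_k=2\,(3/4)^{\lfloor (k-5)/4\rfloor}.
\end{align*}
\end{theorem}

A short spectral argument, which we need for Theorem~\ref{thm:main} in any case, covers all the ladders in dense graphons. This includes $K_{5,5}\setminus C_{10}$.

\begin{theorem}\label{thm:dense}
For every odd $k\geq5$ and every graphon $W$ of density $p\geq2/3$, we have $t_{\Ck}(W)\geq p^{3k}$, with equality only if $W=p$ almost everywhere.
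\end{theorem}

These results fall short of a full answer to Question~\ref{q:main}. For no single odd $k\geq5$ do we prove~\eqref{eq:Sido} at all densities.

\medskip

A homomorphism from $\Ck$ to a graph $G$ is a closed walk of length $k$ on the ordered edges of $G$, in which each step moves to the opposite edge of a homomorphic $4$-cycle. This viewpoint is used for Tur\'an problems by Gao, Janzer, Liu and Xu~\cite{GJLX} and by Brada\v{c}, Methuku and Sudakov~\cite{BMS}. Closed walks of even length can be counted by the Cauchy--Schwarz inequality. We show that a walk can also be closed up with odd length, at a cost bounded by the information that its last edge retains about its first. The heart of the proof is that this information can be made to decay quickly in \emph{every} graph: two suitably chosen steps reduce it by a factor $3/4$, up to an error which is paid for by the surplus of $4$-cycles in $G$ (Theorem~\ref{thm:contraction}). This is a strong data processing inequality in the spirit of Ahlswede and G\'acs~\cite{AG76}. The conditionally independent couplings that we use throughout come from the entropy approach to Sidorenko's conjecture~\cite{CKLL18,KLL16,LSz,Sz15}.

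\section{Preliminaries}\label{sec:prelim}
We write $\HH$ for entropy and $\II$ for mutual information, and use the chain rule and the data processing inequality freely (see~\cite{CT06}). We shall need the inequality
\begin{align}\label{eq:super}
 \II(Z;X)+\II(Z;Y)\leq \II(Z;X,Y)+\II(X;Y)
\end{align}
and its conditional version. It holds because the right side minus the left side is $\II(X;Y\mid Z)$. A \emph{copy of $X$ over $Y$} is a random variable $X'$ such that $X$ and $X'$ are independent and identically distributed given $Y$.

The \emph{Hellinger distance} between distributions $\nu,\nu'$ on a finite set is $h(\nu,\nu')=\lVert\sqrt{\nu}-\sqrt{\nu'}\rVert_2$. It does not increase on passing to marginals, and $h(\nu,\nu')^2$ is at most the relative entropy $D(\nu\|\nu')$. Moreover,
\begin{align}\label{eq:hellinger}
 \norm{\nu-\nu'}_1\leq 2h(\nu,\nu')\qquad\text{and}\qquad \nu(\{\nu>4\nu'\})\leq 4h(\nu,\nu')^2.
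\end{align}
The first bound is the Cauchy--Schwarz inequality. The second holds because $\sqrt\nu-\sqrt{\nu'}>\sqrt{\nu}/2$ wherever $\nu>4\nu'$.

\medskip

We identify a finite graph with its step graphon. Every graphon is a cut-norm limit of finite graphs, and homomorphism densities are continuous under such limits~\cite{L12}. From now on, $G$ is a graph with $n$ vertices and density $p>0$. Let $\Omega$ be the set of its $pn^2$ ordered edges, let $\pi$ be the uniform distribution on $\Omega$, and let $\mu$ be the distribution of either end of a $\pi$-random edge. For $(a,b)\sim\pi$, put
\begin{align*}
 \iota:=\II(a;b)=2\HH(\mu)-\HH(\pi).
\end{align*}
Since $\HH(\mu)\leq\log n$ and $\HH(\pi)=\log(pn^2)$, we have
\begin{align}\label{eq:iota}
 \iota\leq\log(1/p)\qquad\text{and}\qquad \HH(\pi)-2\iota\geq\log(p^3n^2).
\end{align}

A \emph{square} is a random quadruple $(a,b,a',b')$ of vertices, or its distribution, such that each of $(a,b)$, $(a,b')$, $(a',b)$ and $(a',b')$ has distribution $\pi$. Its \emph{gain} is
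\begin{align*}
 2\iota-\II(a,b\,;a',b')=\HH(a,b,a',b')-4\HH(\pi)+4\HH(\mu).
\end{align*}
The \emph{mirror image} $(b,a,b',a')$ of a square is a square with the same gain. Let $\delta=\delta(G)$ be the largest gain of a square, which exists by compactness, and call a square \emph{optimal} if its gain is $\delta$. This parameter measures the surplus of $4$-cycles. For instance, if $G$ is regular and arc-transitive, then $\delta=\log(t_{C_4}(G)/p^4)$.

\begin{lemma}\label{lem:cherry}
Suppose that $(a,b)$ and $(a,b')$ both have distribution $\pi$, and let $a'$ be a copy of $a$ over $(b,b')$. Then $(a,b,a',b')$ is a square with gain $\II(b;b')-2\II(b;b'\mid a)$. In particular,
\begin{align*}
 \II(b;b')\leq\delta+2\II(b;b'\mid a).
\end{align*}
\end{lemma}
\begin{proof}
The triples $(a,b,b')$ and $(a',b,b')$ have the same distribution, so we obtain a square. Its entropy is $2\HH(a,b,b')-\HH(b,b')$, where $\HH(a,b,b')=2\HH(\pi)-\HH(\mu)-\II(b;b'\mid a)$ and $\HH(b,b')=2\HH(\mu)-\II(b;b')$.
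\end{proof}

Besides an optimal square, we use four particular squares.
\begin{itemize}
 \item In $\beta$, we take $a\sim\mu$, let $b,b'$ be independent uniform neighbours of $a$, and let $a'$ be a copy of $a$ over $(b,b')$. Then $b$ and $b'$ are independent given $a$, and they are also independent given $a'$.
 \item In $\hat\beta$, we take $(a,b,a')$ from $\beta$ and let $b'$ be a copy of $b$ over $(a,a')$.
 \item The squares $\alpha$ and $\hat\alpha$ are the mirror images of $\beta$ and $\hat\beta$. Thus, under $\alpha$, the vertices $a,a'$ are independent uniform neighbours of $b$, and $b'$ is a copy of $b$ over $(a,a')$.
\end{itemize}
By Lemma~\ref{lem:cherry}, the gain of $\beta$ is $\II(b;b')\geq0$. The distributions $\beta$ and $\hat\beta$ have the same marginals on $(a,a',b)$ and on $(a,a',b')$. Hence $\hat\beta$ is a square, and by conditional independence its entropy is at least that of $\beta$. So all four squares have nonnegative gain.

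\begin{lemma}\label{lem:close}
Let $\alpha_1$ be the distribution of $(a,a')$ under $\alpha$. Then $h(\alpha_1,\mu\otimes\mu)^2\leq\delta$ and $h(\alpha,\beta)^2\leq4\delta$.
\end{lemma}
\begin{proof}
The relative entropy $D(\alpha_1\|\mu\otimes\mu)$ is the gain of $\alpha$, which gives the first bound. The mixture $\nu=(\alpha+\beta)/2$ is a square, and its gain exceeds the average gain of $\alpha$ and $\beta$ by
\begin{align*}
 \tfrac12\big(D(\alpha\|\nu)+D(\beta\|\nu)\big)\geq\tfrac12\big(h(\alpha,\nu)^2+h(\beta,\nu)^2\big)\geq\tfrac14h(\alpha,\beta)^2.
\end{align*}
As the gain of $\nu$ is at most $\delta$, the second bound follows.
\end{proof}

Each square defines a \emph{step} on $\Omega$, namely the transition from $(a,b)$ to $(a',b')$. A \emph{ladder of length $j$} is a Markov chain $e_0,\dots,e_j$ with $e_0\sim\pi$, in which each transition is the step of some square. We write $e_i=(a_i,b_i)$. The \emph{gain} of a ladder is the sum of the gains of its $j$ squares.

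\section{Entropy contraction and the exponent}\label{sec:entropy}

We first turn a ladder of length $j$ into a M\"obius ladder with $2j+1$ rungs.

\begin{lemma}\label{lem:closing}
If $e_0,\dots,e_j$ is a ladder with gain $\Gamma$ and $k=2j+1$, then
\begin{align*}
 t_{\Ck}(G)\geq p^{3k}\exp\big(2\Gamma-2\II(e_0;b_j\mid a_j)\big).
\end{align*}
\end{lemma}
\begin{proof}
Put $Z=e_0$ and $(a,b)=e_j$. Let $b'$ be a copy of $b$ over $(Z,a)$, and let $a'$ be a copy of $a$ over $(Z,b,b')$. Given $Z$, each of $(a,b)$, $(a,b')$, $(a',b)$ and $(a',b')$ is distributed as $e_j$. Furthermore,
\begin{align*}
 \HH(a,b,a',b'\mid Z)&=2\big(2\HH(a,b\mid Z)-\HH(a\mid Z)\big)-\HH(b,b'\mid Z)\\
 &\geq 2\HH(e_j\mid Z)-2\II(a_j;b_j\mid Z).
\end{align*}
Given $(Z,a,b,a',b')$, sample the inner edges of two independent versions of the ladder, both starting at $Z$, one conditioned to end at $(a,b)$ and the other at $(a',b')$. As $ab'$ and $a'b$ are edges of $G$, the two versions together form the rungs of a homomorphic copy of $\Ck$. The entropy of this random homomorphism is
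\begin{align*}
 &\HH(Z)+\HH(a,b,a',b'\mid Z)+2\HH(e_1,\dots,e_{j-1}\mid Z,e_j)\\
 &\qquad\geq\HH(\pi)+2\HH(e_1,\dots,e_j\mid e_0)-2\II(a_j;b_j\mid Z).
\end{align*}
By the Markov property and the definition of gain, $\HH(e_1,\dots,e_j\mid e_0)=j(\HH(\pi)-2\iota)+\Gamma$. Also,
\begin{align*}
 \II(a_j;b_j\mid Z)=\iota+\II(Z;b_j\mid a_j)-\II(Z;b_j)\leq\iota+\II(Z;b_j\mid a_j).
\end{align*}
The entropy is therefore at least $k(\HH(\pi)-2\iota)+2\Gamma-2\II(Z;b_j\mid a_j)$, and it is at most $\log(n^{2k}t_{\Ck}(G))$. Now apply~\eqref{eq:iota}.
\end{proof}

It remains to find ladders that forget where they started.

\begin{theorem}\label{thm:contraction}
Let $Z,e_0,e_1,e_2$ be a Markov chain in which $e_0\sim\pi$, the edge $e_1$ is obtained from $e_0$ by a $\hat\beta$-step, and $e_2$ is obtained from $e_1$ by an $\hat\alpha$-step. Then
\begin{align*}
 \II(Z;e_2)-\delta\leq\tfrac34\big(\II(Z;e_0)-\delta\big).
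\end{align*}
\end{theorem}

The proof uses two lemmas. The first says that any information which survives a $\hat\beta$-step almost intact must end up on the vertex $a_1$.

\begin{lemma}\label{lem:half}
If $Z,e_0,e_1$ is a Markov chain in which $e_0\sim\pi$ and $e_1$ is obtained by a $\hat\beta$-step, then
\begin{align*}
 2\II(Z;b_1\mid a_1)\leq \II(Z;e_0)-\II(Z;a_1).
\end{align*}
Equivalently, $\II(Z;a_1)\geq2\II(Z;e_1)-\II(Z;e_0)$.
\end{lemma}
\begin{proof}
The step first chooses $a_1$ given $e_0$, and then chooses $b_1$ depending only on $(a_0,a_1)$. In the second stage, let us instead choose a pair $(b_1,b_1')$, from the conditional distribution under $\beta$ of $(b,b')$ given $(a,a')=(a_0,a_1)$. Both $(Z,a_1,b_1)$ and $(Z,a_1,b_1')$ then have the distribution of $(Z,e_1)$. Since $(a_0,b_1,a_1,b_1')\sim\beta$, the vertices $b_1$ and $b_1'$ are independent given $a_1$. By~\eqref{eq:super} and data processing,
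\begin{align*}
 2\II(Z;b_1\mid a_1)\leq\II(Z;b_1,b_1'\mid a_1)\leq\II(Z;a_0\mid a_1)=\II(Z;a_0,a_1)-\II(Z;a_1).
\end{align*}
Finally, $\II(Z;a_0,a_1)\leq\II(Z;e_0)$.
\end{proof}

The second lemma says that information shared by both ends of an edge forces a surplus of $4$-cycles.

\begin{lemma}\label{lem:vertex}
If $(a,b)\sim\pi$ is jointly distributed with any finite random variable $Z$, then
\begin{align*}
 2\II(Z;b)\leq\II(Z;a,b)+2\II(Z;b\mid a)+\delta.
\end{align*}
\end{lemma}
\begin{proof}
Let $b'$ be a copy of $b$ over $(Z,a)$, and put $r=\II(Z;b\mid a)$ and $u=\II(b;b'\mid a)$. Conditional independence gives $u\leq r$ and $\II(Z;b,b'\mid a)=2r-u$. By~\eqref{eq:super} and Lemma~\ref{lem:cherry},
\begin{align*}
 2\II(Z;b)\leq\II(Z;b,b')+\II(b;b')\leq\big(\II(Z;a)+2r-u\big)+(\delta+2u)\leq\II(Z;a)+3r+\delta.
\end{align*}
This is the claimed bound, as $\II(Z;a,b)=\II(Z;a)+r$.
\end{proof}

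\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
Write $\kappa_i=\II(Z;e_i)$, so that $\kappa_0\geq\kappa_1\geq\kappa_2$. Lemma~\ref{lem:half} and its mirror image give
\begin{align*}
 \II(Z;a_1)\geq2\kappa_1-\kappa_0\qquad\text{and}\qquad\II(Z;b_2)\geq2\kappa_2-\kappa_1.
\end{align*}
The pair $(a_1,b_2)$ has distribution $\pi$, and $\II(Z;a_1,b_2)\leq\kappa_1$ by data processing. Hence
\begin{align*}
 \II(Z;b_2\mid a_1)\leq\kappa_1-\II(Z;a_1)\leq\kappa_0-\kappa_1.
\end{align*}
Applying Lemma~\ref{lem:vertex} to $(a_1,b_2)$, we obtain
\begin{align*}
 2(2\kappa_2-\kappa_1)\leq\kappa_1+2(\kappa_0-\kappa_1)+\delta.
\end{align*}
Thus $4\kappa_2\leq2\kappa_0+\kappa_1+\delta\leq3\kappa_0+\delta$, as required.
\end{proof}

\begin{remark}
Equality holds in Theorem~\ref{thm:contraction} when $G$ is a disjoint union of $m$ copies of $K_2$ and $Z=e_0$. Here $\II(Z;e_i)=\delta=\log(2m)$ for all $i$, so the term $\delta$ cannot be omitted.
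\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
It suffices to consider a finite graph $G$. Let $k=2j+1$ and $r=\lfloor(k-5)/4\rfloor$, so that $2r+1\leq j-1$. Form a ladder of length $j$ from one optimal step, then $r$ pairs of steps $\hat\beta,\hat\alpha$, and then $\hat\beta$-steps. Its gain is at least $\delta$, and $\II(e_0;e_1)\leq2\iota$. Apply Lemma~\ref{lem:half} to the last step and Theorem~\ref{thm:contraction} to each of the $r$ pairs, always with $Z=e_0$. This gives
\begin{align*}
 2\II(e_0;b_j\mid a_j)\leq\II(e_0;e_{j-1})\leq\II(e_0;e_{2r+1})\leq\delta+2(3/4)^r\iota.
\end{align*}
By Lemma~\ref{lem:closing} and~\eqref{eq:iota},
\begin{align}\label{eq:withdelta}
 t_{\Ck}(G)\geq e^{\delta}\,p^{3k+\varepsilon_k}.
\end{align}
As $\delta\geq0$, the theorem follows.
\end{proof}

\section{Eigenvalues and dense graphons}\label{sec:spectral}

By~\eqref{eq:withdelta}, Sidorenko's inequality holds whenever $\delta\geq\varepsilon_k\log(1/p)$. In this section we treat the opposite extreme, where $\delta$ is smaller than a fixed power of $p$, and prove Theorem~\ref{thm:dense} along the way.

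Let $\sigma_1\geq\sigma_2\geq\cdots$ be the absolute values of the eigenvalues of a graphon $W$, so that $\sigma_1\geq p$ and $t_{C_4}(W)=\sum_i\sigma_i^4$. Put
\begin{align*}
 \tau(W):=\sum_{i\geq2}\sigma_i^4.
\end{align*}

\begin{proposition}\label{prop:spectral}
Let $k\geq5$ be odd and let $W$ be a graphon of density $p>0$. If $p\geq2/3$ or $\tau(W)\leq p^{24}$, then $t_{\Ck}(W)\geq p^{3k}$, with equality only if $W=p$ almost everywhere.
\end{proposition}
\begin{proof}
Let $S$ be the self-adjoint operator on $L^2([0,1]^2)$ with kernel $W(x,y')W(x',y)$ between $(x,y)$ and $(x',y')$. Let $Q$ be multiplication by $\sqrt{W}$, and let $T=QSQ$. Then $t_{\Ck}(W)=\operatorname{tr}T^k$.

If $u_i$ are orthonormal eigenfunctions of $W$, then the nonzero eigenvalues of $S$ are $\sigma_i^2$, from $u_i\otimes u_i$, and $\pm\sigma_i\sigma_l$ for $i<l$, from $u_i\otimes u_l\pm u_l\otimes u_i$. Since $Q$ is a contraction, the min-max principle shows that the $m$th most negative eigenvalue of $T$ is no larger in absolute value than that of $S$. Testing $T$ against $\sqrt W$ shows that its largest eigenvalue is at least $t_{C_4}(W)/p$. Therefore,
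\begin{align*}
 t_{\Ck}(W)\geq\big(t_{C_4}(W)/p\big)^k-\sum_{i<l}\sigma_i^k\sigma_l^k.
\end{align*}
Define $z\geq0$ by $z^4=\tau(W)/\sigma_1^4$. Then $t_{C_4}(W)/p\geq\sigma_1^3(1+z^4)$ and $\sum_{i\geq2}\sigma_i^k\leq\sigma_1^kz^k$. Using $\sigma_1\geq p$ once more,
\begin{align}\label{eq:spectral}
 t_{\Ck}(W)\geq\sigma_1^{3k}\Big((1+z^4)^k-p^{-k}\big(z^k+\tfrac12z^{2k}\big)\Big).
\end{align}
We claim that the bracket is larger than $1$ whenever $z>0$.

If $\tau(W)\leq p^{24}$, then $z\leq p^5$, and so $p^{-k}(z^k+\frac12z^{2k})\leq\frac32p^{4k-20}z^4\leq\frac32z^4$. The claim follows, since $(1+z^4)^k\geq1+5z^4$.

If $p\geq2/3$, it is enough to prove that
\begin{align}\label{eq:dense}
 (1+z^4)^k-1>(3/2)^k\big(z^k+\tfrac12z^{2k}\big)
\end{align}
for all integers $k\geq5$. By the AM--GM inequality, $1+z^4\geq\frac74z$ and $1+z^4\geq2z^2$. For $k=5$, the left side of~\eqref{eq:dense} is at least
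\begin{align*}
 5z^4(1+z^4)+5z^8(1+z^4)\geq\tfrac{35}{4}z^5+10z^{10},
\end{align*}
while $(3/2)^5<8$. On increasing $k$ by one, the left side is multiplied by at least $1+z^4$ and the right side by at most $\frac32\max(z,z^2)\leq1+z^4$. This proves the claim.

Hence~\eqref{eq:spectral} gives $t_{\Ck}(W)\geq p^{3k}$, and equality forces $z=0$ and $\sigma_1=p$. In that case $W$ has rank one and the constant function is an eigenfunction, so $W=p$.
\end{proof}

Theorem~\ref{thm:dense} is the first case of Proposition~\ref{prop:spectral}. To use the second case, we compare $\tau$ with $\delta$.

\begin{lemma}\label{lem:taudelta}
For every finite graph $G$ of density $p>0$, we have $\delta(G)\geq p^8\tau(G)^4/4$.
\end{lemma}
\begin{proof}
Let $W$ be the step graphon of $G$, let $w(x)=\int W(x,y)\,dy$, and let $X(x,y)=W(x,y)-w(x)w(y)/p$. As $X$ is a rank-one perturbation of $W$, Weyl's inequalities give $\tau(G)\leq t_{C_4}(X)$. Since $|X|\leq1/p$, fixing two adjacent vertices of $C_4$ yields
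\begin{align*}
 t_{C_4}(X)\leq p^{-3}\max_{u,v}\left|\int X(x,y)u(x)v(y)\,dx\,dy\right|=p^{-2}\max_{u,v}\big|\mathrm{Cov}(u(a),v(b))\big|,
\end{align*}
where $u,v$ range over functions $V(G)\to[-1,1]$ and $(a,b)\sim\pi$. By the Cauchy--Schwarz inequality,~\eqref{eq:hellinger} and Lemma~\ref{lem:close},
\begin{align*}
 \mathrm{Cov}(u(a),v(b))^2\leq\mathrm{Var}\big(\EE[u(a)\mid b]\big)=\mathrm{Cov}_\alpha(u(a),u(a'))\leq\norm{\alpha_1-\mu\otimes\mu}_1\leq2\sqrt\delta.
\end{align*}
Thus $\tau(G)\leq\sqrt2\,p^{-2}\delta^{1/4}$.
\end{proof}

\section{Mixing and long ladders}\label{sec:mixing}

Theorem~\ref{thm:contraction} needs about $\log(\iota/\delta)$ steps to bring the information down to $O(\delta)$. When $\delta$ is a power of $p$, this is of order $\log(1/p)$. To prove Theorem~\ref{thm:main}, we show that the walk mixes much faster when $\delta$ is small.

\begin{proposition}\label{prop:mixing}
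There are absolute constants $\delta_0,C_0>0$ with the following property. Suppose that $0<\delta\leq\delta_0$, and let $L=\log(1/(p\delta))$. Then for some $j\leq C_0\log L$, the ladder consisting of $j$ steps of $\alpha$ satisfies $\II(e_0;e_j)\leq L^{C_0}\delta$.
\end{proposition}

Throughout this section, $c=1/50$ and $\delta_0$ is a sufficiently small constant. Norms and integrals of functions on $\Omega$ are taken with respect to $\pi$. Let $P$ be the transition operator of the $\alpha$-step, that is,
\begin{align*}
 Pg(a,b)=\EE_\alpha[g(a',b')\mid a,b].
\end{align*}
The next lemma shows that, apart from an error $\psi$ which does not depend on the test function, $P$ turns a set of measure $\theta$ into one of measure at most $\theta^{1+c}$. It plays a role similar to that of the flattening lemma of Bourgain and Gamburd~\cite{BG08}.

\begin{lemma}\label{lem:shrink}
If $0<\delta\leq\delta_0$, then there is a function $\psi:\Omega\to[0,\infty)$ with $\norm{\psi}_2\leq6\sqrt\delta$ such that the following holds. For every $g:\Omega\to[-1,1]$ with $\norm{g}_1=\theta$, the set
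\begin{align*}
 F=\Big\{\big|Pg-\textstyle\int g\big|>\psi+\delta^c\Big\}
\end{align*}
satisfies $\pi(F)\leq\theta\min(\delta,\theta)^c$.
\end{lemma}
\begin{proof}
All probabilities and expectations refer to $\alpha$ unless otherwise indicated. Let $\alpha_2$ and $\beta_2$ be the distributions of $(a',b,b')$ under $\alpha$ and $\beta$. Consider the events
\begin{align*}
 \Sigma_1=\{\alpha_1(a,a')>4\mu(a)\mu(a')\}\qquad\text{and}\qquad\Sigma_2=\{\alpha_2(a',b,b')>4\beta_2(a',b,b')\}.
\end{align*}
By Lemma~\ref{lem:close} and~\eqref{eq:hellinger}, $\PP(\Sigma_1)\leq4\delta$ and $\PP(\Sigma_2)\leq16\delta$. Put
\begin{align*}
 \rho_1=\PP(\Sigma_1\mid b),\qquad\rho_2=\PP(\Sigma_2\mid a,a'),\qquad\psi=\sqrt{\rho_1}+\EE[\sqrt{\rho_2}\mid a,b].
\end{align*}
Then $\norm\psi_2\leq6\sqrt\delta$.

We record two identities. If $g_1$ depends only on the first vertex of an edge, then $Pg_1=\EE[g_1(a')\mid b]$. Since $a,a'$ are independent and identically distributed given $b$,
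\begin{align}\label{eq:id1}
 (Pg_1)^2=\EE[g_1(a)g_1(a')\mid b].
\end{align}
For any function $g_2$ on $\Omega$, let $\Phi=\EE[g_2(a',b')\mid a,a']$. Since $b,b'$ are independent and identically distributed given $(a,a')$,
\begin{align}\label{eq:id2}
 Pg_2=\EE[\Phi\mid a,b]\qquad\text{and}\qquad\Phi^2=\EE[g_2(a',b)g_2(a',b')\mid a,a'].
\end{align}
Write $\bar g(x)$ for the average of $g(x,y)$ over the neighbours $y$ of $x$. As $b,b'$ are independent given $a'$ under $\beta$, we have $\EE_\beta[g_2(a',b)g_2(a',b')]=\int\bar g_2^{\,2}\,d\mu$.

\medskip

We first show that, if $0\leq g\leq1$ and $\norm g_1=\theta>0$, then
\begin{align}\label{eq:small}
 \norm{(Pg-\psi)_+}_2\leq4\theta^{2/3}.
\end{align}
Let $X=\{\bar g>\theta^{1/3}\}$, so that $\mu(X)\leq\theta^{2/3}$. Then $g\leq g_1+g_2$, where $g_1(x,y)=1_X(x)$ and $g_2=(1-g_1)g$. Splitting~\eqref{eq:id1} according to whether $\Sigma_1$ occurs gives $(Pg_1)^2\leq u_1^2+\rho_1$, where $u_1\geq0$ is a function of $b$ with $\EE u_1^2\leq4\mu(X)^2\leq4\theta^{4/3}$. Splitting~\eqref{eq:id2} according to whether $\Sigma_2$ occurs gives $\Phi^2\leq u_2^2+\rho_2$, where $u_2\geq0$ is a function of $(a,a')$ with $\EE u_2^2\leq4\int\bar g_2^{\,2}\,d\mu\leq4\theta^{4/3}$. Hence $Pg\leq\psi+u_1+\EE[u_2\mid a,b]$, which proves~\eqref{eq:small}.

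Next we show that, if $|g|\leq1$, then
\begin{align}\label{eq:large}
 \big\lVert Pg-\textstyle\int g\big\rVert_2\leq7\delta^{1/4}.
\end{align}
This time write $g-\int g=g_1+g_2$, with $g_1=\bar g-\int g$ and $g_2=g-\bar g$. Both functions are bounded by $2$, and $\int g_1\,d\mu=0$ and $\bar g_2=0$. By~\eqref{eq:id1},~\eqref{eq:id2},~\eqref{eq:hellinger} and Lemma~\ref{lem:close},
\begin{align*}
 \norm{Pg_1}_2^2\leq4\norm{\alpha_1-\mu\otimes\mu}_1\leq8\sqrt\delta\qquad\text{and}\qquad\norm{Pg_2}_2^2\leq\EE\Phi^2\leq4\norm{\alpha_2-\beta_2}_1\leq16\sqrt\delta.
\end{align*}
This proves~\eqref{eq:large}.

\medskip

Now let $g$ be as in the statement; we may assume that $\theta>0$. If $\theta>\delta^{1/4}$, then~\eqref{eq:large} gives $\pi(F)\leq49\delta^{1/2-2c}\leq\theta\delta^c$, provided $\delta_0$ is small enough. If $\theta\leq\delta^{1/4}$, then $|\int g|\leq\delta^c/2$, so $P|g|-\psi>\delta^c/2$ on $F$. By~\eqref{eq:small} and $\delta\geq\theta^4$,
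\begin{align*}
 \pi(F)\leq64\,\theta^{4/3}\delta^{-2c}\leq64\,\theta^{4/3-8c}\leq\theta^{1+4c}\leq\theta\min(\delta,\theta)^c.
\end{align*}
The third inequality holds for small $\delta_0$ because $12c<1/3$.
\end{proof}

For the ladder of $\alpha$-steps, let $f_j(z,\cdot)$ be the density with respect to $\pi$ of $e_j$ given $e_0=z$. We write $\EE_z$ for the average over $z\sim\pi$, so that $\EE_zf_j(z,e)=1$ for every $e\in\Omega$. We need a crude bound on these densities.

\begin{lemma}\label{lem:moment}
For every $j\geq1$, we have $\EE_z\int f_j(z,\cdot)^{7/6}\leq p^{-1/3}$.
\end{lemma}
\begin{proof}
A step preserves $\pi$, so by Jensen's inequality it does not increase the integral. We may therefore take $j=1$. Let
\begin{align*}
 \omega(a,b)=\frac{\pi(a,b)}{\mu(a)\mu(b)}=\frac{pn^2}{\deg(a)\deg(b)}\quad\text{for }(a,b)\in\Omega,\qquad K(a,a')=\frac{\alpha_1(a,a')}{\mu(a)\mu(a')}.
\end{align*}
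On the support of $\alpha$, we have $f_1((a,b),(a',b'))=\omega(a',b)\,\omega(a,b')/K(a,a')$. By the AM--GM inequality, $\sum_{(a,b)\in\Omega}(\deg(a)\deg(b))^{-1/2}\leq n$, and so $\int\omega^{1/2}\leq p^{-1/2}$. Moreover, $\EE_\alpha K^{-1/2}=\int K^{1/2}\,d(\mu\otimes\mu)\leq1$. H\"older's inequality now gives
\begin{align*}
 \EE_z\int f_1(z,\cdot)^{7/6}=\EE_\alpha f_1^{1/6}\leq\Big(\int\omega^{1/2}\Big)^{2/3}\big(\EE_\alpha K^{-1/2}\big)^{1/3}\leq p^{-1/3}.
\end{align*}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixing}]
For $M>0$ and $j\geq1$, define
\begin{align*}
 R_j(M):=\EE_z\int\big(|f_j(z,\cdot)-1|-M\big)_+.
\end{align*}
This is nonincreasing in $M$ and at most $2$. Let $M_*=p^{-2}\delta^{-6}$. By Lemma~\ref{lem:moment},
\begin{align}\label{eq:top}
 R_j(M_*)\leq p^{-1/3}M_*^{-1/6}=\delta.
\end{align}
We claim that, with $M'=M\max(\delta^{-c},M^c)$,
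\begin{align}\label{eq:recursion}
 R_{j+1}(4M)\leq2R_j(M')+\delta^cR_j(M)+9\sqrt{\delta R_j(M)}.
\end{align}

Fix $z$, and write $\varphi=f_j(z,\cdot)-1$ and $\varphi'=f_{j+1}(z,\cdot)-1$. Let $g$ be the sign of $\varphi'$ where $|\varphi'|>4M$, and zero elsewhere. Since $\norm{\varphi'}_1\leq2$, we have $\theta:=\norm g_1\leq1/M$. Put $\tilde g=Pg-\int g$, so that $|\tilde g|\leq2$ and $\norm{\tilde g}_1\leq2\theta$. As $\int\varphi=0$,
\begin{align*}
 \int(|\varphi'|-4M)_+=\int\varphi'g-4M\theta=\int\varphi\tilde g-4M\theta.
\end{align*}
Let $F$ be the set given by Lemma~\ref{lem:shrink} for $g$. Then $\pi(F)\leq\theta M/M'$, and hence
\begin{align*}
 \int_F|\varphi\tilde g|\leq2\int(|\varphi|-M')_++2M\theta.
\end{align*}
Outside $F$ we have $|\tilde g|\leq\psi+\delta^c$, and hence
\begin{align*}
 \int_{\Omega\setminus F}|\varphi\tilde g|\leq\int(|\varphi|-M)_+(\psi+\delta^c)+2M\theta.
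\end{align*}
When we combine the last three displays, the terms $M\theta$ cancel. Averaging over $z$ gives
\begin{align*}
 R_{j+1}(4M)\leq2R_j(M')+\int q\,(\psi+\delta^c),\qquad\text{where}\quad q=\EE_z\big(|f_j(z,\cdot)-1|-M\big)_+.
\end{align*}
Here $0\leq q\leq2$ and $\int q=R_j(M)$, so $\int q\psi\leq\sqrt{2R_j(M)}\cdot6\sqrt\delta$. This proves~\eqref{eq:recursion}.

\medskip

We now solve the recursion. Let $N_0=\delta$ and $N_{i+1}=N_i\max(\delta^{-c},N_i^c)$, and let $\ell$ be the least index with $N_\ell\geq M_*$. Since $N_{100}\geq1/\delta$, $N_{i+1}\geq N_i^{1+c}$ and $\log M_*\leq6L$, we have $\ell=O(\log L)$. Put $x_{j,i}=R_j(4^jN_i)/\delta$ and $B=2/\delta$. Then $x_{j,i}\leq B$, which implies $\delta^cx_{j,i}\leq2x_{j,i}^{1-c}$. Also $x_{j,\ell}\leq1$ by~\eqref{eq:top}. Applying~\eqref{eq:recursion} with $M=4^jN_i$, for which $M'\geq4^jN_{i+1}$, gives
\begin{align*}
 x_{j+1,i}\leq2x_{j,i+1}+2x_{j,i}^{1-c}+9x_{j,i}^{1/2}\qquad(0\leq i<\ell).
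\end{align*}
For $m\in\mathbb{Z}$, let $Y_m=B^{(1-c)^m}$, so that $Y_m\geq1$ and $Y_m^{1-c}=Y_{m+1}$. We claim that
\begin{align*}
 x_{j,i}\leq13^j\,Y_{j+i-\ell-1}\qquad(j\geq1,\ 0\leq i\leq\ell).
\end{align*}
For $j=1$ the right side is at least $B$, and for $i=\ell$ it is at least $1$. In all other cases the bound follows by induction on $j$ from the preceding inequality, as $2+2+9=13$.

Take $m=\lceil c^{-1}\log\log B\rceil$ and $j=\ell+m+1$. Then $j=O(\log L)$ and $Y_m\leq3$, so
\begin{align}\label{eq:TV}
 \EE_z\norm{f_j(z,\cdot)-1}_1\leq R_j(4^j\delta)+4^j\delta\leq4\cdot13^j\delta.
\end{align}

Finally, we pass from~\eqref{eq:TV} to mutual information. For $0\leq f\leq M_*^2$, we have $f\log f-f+1\leq|f-1|\log M_*^2$. For $f>M_*^2$, we have $f\log f-f+1\leq12f^{13/12}\leq12f^{7/6}M_*^{-1/6}$. Therefore, by~\eqref{eq:TV} and Lemma~\ref{lem:moment},
\begin{align*}
 \II(e_0;e_j)=\EE_z\int(f_j\log f_j-f_j+1)\leq12L\cdot4\cdot13^j\delta+12\delta=L^{O(1)}\delta,
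\end{align*}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $C$ large ensures that $k\geq5$. By Proposition~\ref{prop:spectral}, we may assume that $\tau(W)>p^{24}$.

First let $G$ be a finite graph of density $p$ with $\tau(G)>p^{24}$, and let $\Lambda=\log(8/p)>2$. Lemma~\ref{lem:taudelta} gives $\delta\geq p^{104}/4$, so $\log(1/(p\delta))\leq105\Lambda$. We claim that there is a ladder of $j_1=O(\log\Lambda)$ steps of $\alpha$ with
\begin{align*}
 \II(e_0;e_{j_1})\leq\Lambda^{O(1)}\delta.
\end{align*}
If $\delta\leq\delta_0$, this is Proposition~\ref{prop:mixing}. Otherwise one step suffices, since $\II(e_0;e_1)\leq2\iota\leq(2\Lambda/\delta_0)\delta$.

Continue this ladder with $r$ pairs of steps $\hat\beta,\hat\alpha$. By Theorem~\ref{thm:contraction}, some $r=O(\log\Lambda)$ gives $\II(e_0;e_{j_1+2r})\leq2\delta$. Write $k=2j+1$. If $k\geq C_1\log\Lambda$ for a suitable absolute constant $C_1$, then $j\geq j_1+2r+3$, and we complete the ladder to length $j$ with optimal steps. Its gain is at least $3\delta$, and $\II(e_0;b_j\mid a_j)\leq\II(e_0;e_j)\leq2\delta$ by data processing. Lemma~\ref{lem:closing} now yields
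\begin{align}\label{eq:final}
 t_{\Ck}(G)\geq p^{3k}e^{2\delta}\geq p^{3k}\exp(p^{104}/2).
\end{align}

For a graphon $W$, take finite graphs $G_m$ converging to $W$ in the cut norm. Their densities converge to $p$. The operator norm of $G_m-W$ is at most $t_{C_4}(G_m-W)^{1/4}$, which tends to zero, so $\tau(G_m)\to\tau(W)$. If $C\geq2C_1$, then~\eqref{eq:final} applies to all sufficiently late $G_m$. In the limit, $t_{\Ck}(W)\geq p^{3k}\exp(p^{104}/2)>p^{3k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:common}]
Let $W_1,\dots,W_r$ sum to $1$, and let $p_i$ be the density of $W_i$. Let $\lambda(x)$ be the tangent line to $x^{3k}$ at $x=1/r$. If $p_i\geq1/(2r)$, then $t_{\Ck}(W_i)\geq p_i^{3k}\geq\lambda(p_i)$ by Theorem~\ref{thm:main} and convexity. If $p_i<1/(2r)$, then $\lambda(p_i)\leq0\leq t_{\Ck}(W_i)$. Summing over $i$ gives $\sum_it_{\Ck}(W_i)\geq r\lambda(1/r)=r^{1-3k}$.
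\end{proof}

\section{Concluding remarks}
Our results restrict any counterexample to Question~\ref{q:main} in three ways. If a graph $G$ violates~\eqref{eq:Sido} for $\Ck$, then $\log(8/p)>e^{k/C}$ by Theorem~\ref{thm:main}. Its surplus of $4$-cycles satisfies $\delta(G)<\varepsilon_k\log(1/p)$ by~\eqref{eq:withdelta}. Finally, the violation is by a factor no smaller than $p^{\varepsilon_k}$.

The dependence on $p$ in Theorem~\ref{thm:main} arises because each step removes only a constant fraction of the remaining information. We know of no graph for which an unbounded number of steps is really needed.

\begin{question}\label{q:mix}
Are there absolute constants $j$ and $A$ such that every graph has a ladder of length $j$, with nonnegative gain, for which $\II(e_0;e_j)\leq A\delta$?
\end{question}

By Lemma~\ref{lem:closing}, appending optimal steps to such a ladder would show that $\Ck$ is Sidorenko for all large $k$. The graph $K_{5,5}\setminus C_{10}$ appears to need a further idea. It corresponds to ladders of length two, and in the random graph $G(n,p)$ with $n^{-1/2}\ll p\ll n^{-2/5}$ most pairs of edges are not joined by any such ladder.

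On the other hand, the counterexample in~\cite{OAI} relies on every edge of the pattern lying in two $4$-cycles. For $k>4$, each edge of $\Ck$ other than a rung lies in only one, so that construction does not apply directly. It would already be interesting to lower the threshold $2/3$ in Theorem~\ref{thm:dense} to $7/15$. By the proof of Corollary~\ref{cor:common}, this would show that $K_{5,5}\setminus C_{10}$ is $2$-common.

\end{document}
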